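\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}

\begin{document}

\title{Stability of mixed Nash equilibria in symmetric quantum games with any number of strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantization is known to give evolutionary stability to a mixed Nash equilibrium, without moving it, in special games with two or three strategies. For any number of strategies we find a necessary and sufficient condition for some initial state of the Marinatto--Weber scheme to stabilize a fully mixed equilibrium, and we show that almost every game meets it. We also determine what survives when mutants may apply arbitrary unitary operators. The two-qubit singlet is then the only pure state that can stabilize an unstable fully mixed equilibrium.
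\end{abstract}

\section{Introduction}

The study of quantum games began with Meyer's coin-flipping game \cite{meyer} and with the quantum prisoner's dilemma of Eisert, Wilkens and Lewenstein \cite{eisert}. Marinatto and Weber \cite{marinatto} gave a scheme in which the players share an initial state and choose at random among operators that permute its basis. One product state returns the classical game, and the other states define its quantum versions. Fr\c{a}ckiewicz \cite{frackiewicz} extended the scheme to all finite bi-matrix games by means of cyclic shifts.

Can such a change of state leave a Nash equilibrium (NE) in place and turn it into an \emph{evolutionarily stable strategy} (ESS) \cite{smith}? Iqbal and Toor showed that the stability of a NE can change in this way for pure equilibria \cite{iqbal1}, for mixed equilibria of certain three-player games with two strategies \cite{iqbal2}, and for the uniform equilibrium of a rock-scissors-paper (RSP) game \cite{iqbal3}. In \cite{source} they treated $2\times2$ games with a general two-qubit state. They concluded that the mixed NE has to be $(\frac12,\frac12)$, and found the states that reverse its stability. Nawaz and Toor \cite{nawaz} gave a state that keeps the mixed ESS of a hawk-dove game in place, without changing its stability. A review is given in \cite{cheon}.

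Two questions are left by this work. The first is which equilibria of a general game can be stabilized. By the Bishop--Cannings theorem \cite{bishop} a fully mixed ESS excludes every other ESS, so stabilizing one also removes all the stable states of the classical game. The second question goes back to Benjamin and Hayden \cite{benjamin}: does the stability survive when all unitary operators are allowed? Iqbal and Abbott \cite{abbott} recently studied it for a $2\times2$ coordination game in the scheme of \cite{eisert}. A unitary counterpart of $(\frac12,\frac12)$ is an ESS there once strategies with identical payoffs are identified, but an arbitrarily small change of the payoffs can destroy it.

In this paper we address both questions in the Marinatto--Weber scheme with $n$ strategies. Result 1 says exactly which fully mixed equilibria of a two-player game can be stabilized. Result 2 shows that in almost every symmetric game, with any number of players, \emph{every} symmetric NE can be stabilized. In particular the restriction to $(\frac12,\frac12)$ in \cite{source} is unnecessary. Results 3 and 4 deal with arbitrary unitary mutants, for pure and for mixed initial states. The last of them gives stability on an open set of games for every $n$.

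\section{Evolutionary stability of a mixed NE}

Members of a large population meet in random pairs and play a symmetric game with pure strategies $0,1,\dots,n-1$, where $n\ge2$. Strategy $i$ earns $a_{ij}$ against strategy $j$, and $A=(a_{ij})$ is an arbitrary real matrix. Let $P(x,y)$ be the payoff of the mixed strategy $x$ against $y$. A strategy $p$ is a (symmetric) NE if $P(p,p)\ge P(q,p)$ for all $q$. It is an ESS if, for every $q\ne p$,
\begin{equation}
P(p,p)>P(q,p),\quad\text{or}\quad P(p,p)=P(q,p)\ \text{ and }\ P(p,q)>P(q,q).
\label{ess}
\end{equation}
It is \emph{fully mixed} if all its components are positive.

In the quantum version the players share the state
\begin{equation}
\ket{\psi}=\sum_{i,j}c_{ij}\ket{ij},\qquad w_{ij}:=|c_{ij}|^2=w_{ji},\qquad\sum_{i,j}w_{ij}=1 .
\label{state}
\end{equation}
The symmetry of $w$ keeps the game symmetric. A player with strategy $x$ applies the shift $V_g\ket{i}=\ket{i+g}$ with probability $x_g$, all indices being taken modulo $n$ \cite{frackiewicz}. Both systems are then measured, and the outcome $(i,j)$ pays $a_{ij}$ and $a_{ji}$. Hence
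\begin{equation}
P(x,y)=x^T\omega y,\qquad \omega_{gh}=\sum_{i,j}w_{ij}\,a_{i+g,\,j+h}.
\label{omega}
\end{equation}
The state $\ket{00}$ gives $\omega=A$, and for $n=2$ this is the game of \cite{source}. As in that paper, a NE remains intact if the same vector $p$ is a NE of both $A$ and $\omega$. The payoffs and the distribution of outcomes may change.

Let $H$ be the space of real vectors whose components sum to zero. If all components of $\omega p$ are equal and $z=q-p$, then $P(q,p)=P(p,p)$ and $P(p,q)-P(q,q)=-z^T\omega z$. This gives the usual test \cite{haigh}: a fully mixed $p$ is an ESS if and only if
\begin{equation}
\text{all components of }\omega p\text{ are equal},\qquad z^T\omega z<0\ \text{ for all }0\ne z\in H.
\label{test}
\end{equation}
For any $p$, fully mixed or not, (\ref{test}) implies that $p$ is an ESS and the only symmetric NE.

Since (\ref{omega}) is a convolution, we pass to Fourier coefficients. With $\zeta=e^{2\pi\mathrm{i}/n}$ put
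\begin{equation}
\alpha_{kl}=\frac1{n^2}\sum_{i,j}a_{ij}\zeta^{-ki+lj},\qquad
W_{kl}=\sum_{i,j}w_{ij}\zeta^{ki-lj},\qquad
\hat x_k=\sum_i x_i\zeta^{ki}.
\end{equation}
Then $\omega_{gh}=\sum_{k,l}\alpha_{kl}W_{kl}\zeta^{kg-lh}$. The matrix $W$ obeys
\begin{equation}
W_{00}=1,\qquad W_{lk}=\overline{W_{kl}}=W_{-k,-l}.
\label{reality}
\end{equation}
Conversely, if $W$ obeys (\ref{reality}), then $w_{ij}=n^{-2}\sum_{k,l}W_{kl}\zeta^{-ki+lj}$ is real and symmetric and sums to one. It is nonnegative whenever
\begin{equation}
\sum_{(k,l)\ne(0,0)}|W_{kl}|\le1,
\label{small}
\end{equation}
and $c_{ij}=\sqrt{w_{ij}}$ then defines a state (\ref{state}).

Write $\beta_{kl}=\alpha_{kl}\overline{\hat p_l}$. The first part of (\ref{test}) becomes
\begin{equation}
\sum_l\beta_{kl}W_{kl}=0\qquad\text{for all }k\ne0 .
\label{nash}
\end{equation}
For the second part, take a complex vector $z=z'+\mathrm{i}z''$ with $z',z''\in H$. Its transform $\hat z$ is an arbitrary vector with $\hat z_0=0$, and
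\begin{equation}
z'^T\omega z'+z''^T\omega z''=\operatorname{Re}\,(z^T\omega\bar z)=\sum_{k,l\ne0}Q_{kl}\,\hat z_k\overline{\hat z_l},
\label{form}
\end{equation}
where
\begin{equation}
Q_{kl}=S_{kl}W_{kl},\qquad S_{kl}=\tfrac12(\alpha_{kl}+\overline{\alpha_{lk}})\qquad(k,l\ne0).
\end{equation}
So the second part of (\ref{test}) says that the Hermitian matrix $Q$ is negative definite.

It remains to decide when these two requirements can be met together. Define
\begin{equation}
\lambda_k=\operatorname{Re}\alpha_{kk}=\frac1{n^2}\sum_{i,j}a_{ij}\cos\frac{2\pi k(i-j)}n .
\end{equation}
Form a directed graph on the set $K=\{k:\hat p_k\ne0\}$, which contains $0$, by drawing an arrow $k\to l$ whenever $k\ne l$ and $\alpha_{kl}\ne0$. We show that the answer is given by two conditions:
\begin{itemize}
\item[(a)] $\lambda_k\ne0$ for every $k\ne0$;
\item[(b)] from every vertex of $K$ a directed path in this graph leads to $0$.
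\end{itemize}

Suppose first that (\ref{nash}) holds and $Q$ is negative definite. Then $Q_{kk}=\lambda_kW_{kk}<0$, which gives (a). Let $Z$ be the set of vertices of $K$ from which $0$ cannot be reached. If $k\in Z$ and $l\notin Z$, then $\beta_{kl}=0$, because either $\hat p_l=0$ or there is no arrow $k\to l$. For $k\in Z$ the sum in (\ref{nash}) therefore runs over $Z$ only. Multiplying it by $\hat p_k$, summing over $k\in Z$ and taking the real part, we obtain
\[
\sum_{k,l\in Z}Q_{kl}\,\hat p_k\overline{\hat p_l}=0 .
\]
As $0\notin Z$ and $\hat p_k\ne0$ on $Z$, definiteness forces $Z$ to be empty. This is (b).

Suppose now that (a) and (b) hold. For $k\in K$ let $d(k)$ be the length of a shortest path from $k$ to $0$, and for $k\notin K$ put $d(k)=1$. For $0\ne k\in K$ the set
\[
\Gamma(k)=\{l\in K:\ d(l)=d(k)-1,\ \alpha_{kl}\ne0\}
\]
is not empty, and $\beta_{kl}\ne0$ on it. Given $0<\eta<1$, set $W_{00}=1$ and
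\begin{equation}
W_{kk}=-\eta^{d(k)}\sgn\lambda_k\quad(k\ne0),\qquad
W_{kl}=\overline{W_{lk}}=t_k\overline{\beta_{kl}}\quad(l\in\Gamma(k)).
\label{construct}
\end{equation}
All other entries are zero, and the numbers $t_k$ are still to be chosen. If $k\notin K$, the only nonzero entry in row $k$ of $W$ is $W_{kk}$, and (\ref{nash}) holds because $\beta_{kk}=0$. If $0\ne k\in K$, Eq.~(\ref{nash}) reads
\begin{equation}
t_k\sum_{l\in\Gamma(k)}|\beta_{kl}|^2=-\beta_{kk}W_{kk}-\sum_{m:\,k\in\Gamma(m)}\beta_{km}\beta_{mk}\,\overline{t_m}.
\label{recursion}
\end{equation}
Every $m$ on the right has $d(m)=d(k)+1$. Thus (\ref{recursion}) determines the $t_k$ in order of decreasing $d(k)$, and induction gives $t_k=O(\eta^{d(k)})$ as $\eta\to0$. Since $A$ and $p$ are real,
\[
\beta_{-k,-l}=\overline{\beta_{kl}},\qquad\lambda_{-k}=\lambda_k,\qquad d(-k)=d(k),\qquad\Gamma(-k)=-\Gamma(k).
\]
The same induction therefore gives $t_{-k}=\overline{t_k}$, so $W$ obeys (\ref{reality}). Every entry other than $W_{00}$ is $O(\eta)$, so (\ref{small}) holds for small $\eta$.

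Finally, consider the matrix with entries $\eta^{-(d(k)+d(l))/2}Q_{kl}$, which is congruent to $Q$. Its diagonal entries are $-|\lambda_k|$. A nonzero entry off the diagonal has $l\in\Gamma(k)$ or $k\in\Gamma(l)$, and is therefore $O(\eta^{1/2})$. By (a), this matrix is negative definite for small $\eta$. We have proved the following.

\result{1}{Let $A$ be any payoff matrix and $p$ a fully mixed strategy. The states (\ref{state}) for which $p$ is an ESS are those that satisfy (\ref{nash}) and make $Q$ negative definite. Such a state exists if and only if (a) and (b) hold. When $p$ is not fully mixed, (a) and (b) are still sufficient.}

In particular, if $p$ is a classical NE satisfying (a) and (b), it remains intact and becomes the only symmetric NE of the quantum game.

The conditions are easy to apply. The numbers $\alpha_{k0}$ are the Fourier coefficients of the row sums $R_i=\sum_ja_{ij}$, up to a constant factor. If none of those with $k\ne0$ vanishes, (b) holds for every $p$. It also holds for the uniform strategy in every game, since then $K=\{0\}$.

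For $n=3$ we have $\alpha_{20}=\overline{\alpha_{10}}$. These vanish only when the row sums are equal, and then the uniform strategy is a NE. Hence, if a $3\times3$ game has exactly one fully mixed NE, that NE can be stabilized if and only if $\lambda_1\ne0$, that is,
\begin{equation}
2\sum_ia_{ii}\ne\sum_{i\ne j}a_{ij}.
\end{equation}
The RSP game of \cite{iqbal3}, with its premium for a draw, is one instance. Condition (b) cannot be dropped in general. For $A=bb^T$ with $b=(1,-1,0)^T$, condition (a) holds but (b) fails at the NE $(\frac14,\frac14,\frac12)$.

For the uniform strategy the state can be written explicitly. Let $\mu=(\sum_{k\ne0}1/|\lambda_k|)^{-1}$ and take $W$ diagonal with $W_{kk}=-\mu/\lambda_k$ for $k\ne0$. Then (\ref{small}) and (\ref{nash}) hold, and
\begin{equation}
|c_{ij}|^2=\frac1{n^2}\Big[1-\mu\sum_{k\ne0}\frac{\cos(2\pi k(i-j)/n)}{\lambda_k}\Big],\qquad
z^T\omega z=-n\mu\,z^Tz\ \text{ on }H.
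\end{equation}
When all $\lambda_k$ with $k\ne0$ are positive, no state repels mutants more strongly. Indeed, $z^T\omega z\le-n\mu'z^Tz$ on $H$ implies $W_{kk}\le-\mu'/\lambda_k$ by (\ref{form}). Hence $0\le n\sum_iw_{ii}=\sum_kW_{kk}\le1-\mu'/\mu$.

We next ask how much entanglement is involved. A product state (\ref{state}) has $w_{ij}=x_ix_j$ for some probability vector $x$, so $Q_{kl}=\hat x_kS_{kl}\overline{\hat x_l}$. This is negative definite only if $S$ is, and $S$ is the matrix $Q$ of the classical game. Therefore \emph{a pure state that stabilizes a classically unstable fully mixed NE is entangled}. The entanglement entropy can be arbitrarily small, since the state built from (\ref{construct}) tends to the product state $n^{-1}\sum_{i,j}\ket{ij}$ as $\eta\to0$.

The Schmidt rank $r$, however, cannot be bounded independently of $n$. Take $\alpha_{k0}=\alpha_{0k}=0$ for all $k$. For $k,l\ne0$ take $\alpha_{kk}=1/n$ and $\alpha_{kl}=1$ when $k\ne l$. The uniform strategy is a NE of this game and can be stabilized. For any state that does so, the principal minors of $Q$ give $W_{kk}<0$ and $|W_{kl}|^2<W_{kk}W_{ll}/n^2$ for distinct $k,l\ne0$. After its diagonal is rescaled to $-1$, the block $(W_{kl})_{k,l\ne0}$ is strictly diagonally dominant, hence negative definite. As $W_{00}>0$, the matrices $W$ and $w$ have rank $n$. But $w$ is the entrywise product of $c$ and $\bar c$, and so has rank at most $r^2$. Thus $r\ge\sqrt n$.

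These remarks concern pure states only. The payoffs (\ref{omega}) depend on $w$ alone, so a classical random device with distribution $w$ produces the same game (compare \cite{enk}).

For three strategies, Refs.~\cite{iqbal3,source} use transpositions in place of shifts. Almost every game can be stabilized with these too. Let $e_g$ be the standard basis vectors and $b_g=e_0-e_g$. The operator that exchanges $\ket0$ and $\ket g$ is $C_g=I-b_gb_g^T$, with $C_0=I$, and the payoff matrix is now
\begin{equation}
\omega_{gh}=\Tr(wC_gAC_h)=\Tr(wA)-b_g^TAwb_g-b_h^TwAb_h+(b_g^TAb_h)(b_h^Twb_g).
\label{transp}
\end{equation}
Assume that $\gamma_g:=b_g^TAb_g\ne0$ and $R_g\ne R_0$ for every $g\ne0$. Take
\[
w_{ij}=\kappa\,[1+\eta(s_i\delta_{ij}+\nu_i+\nu_j)],\qquad s_0=\nu_0=0,\qquad s_g=-\sgn\gamma_g\quad(g\ne0),
\]
where $\kappa$ normalizes $w$. Then $wb_g=-\kappa\eta(s_ge_g+\nu_g\mathbf 1)$, where $\mathbf 1$ is the vector of ones. For $z\in H$, Eq.~(\ref{transp}) gives
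\begin{align*}
(\omega p)_g-(\omega p)_0&=\kappa\eta\,[s_g(a_{0g}-a_{gg}+\gamma_gp_g)+\nu_g(R_0-R_g)],\\
z^T\omega z&=-\kappa\eta\sum_{g\ne0}|\gamma_g|z_g^2 .
\end{align*}
Choose each $\nu_g$ to make the bracket vanish, and then choose $\eta>0$ small enough that $w$ is positive. Then (\ref{test}) holds, whatever $p$ is.

The construction extends to $N$ players, with either family of operators. Let the payoff $a(i_1;i_2,\dots,i_N)$ be symmetric in the opponents' strategies, and let $\tilde a_{ij}$ be the average of $a(i;j,i_3,\dots,i_N)$ over $i_3,\dots,i_N$. Suppose that the weights $w$ and their matrix $\omega$ satisfy (\ref{test}) for the two-player game $\tilde A=(\tilde a_{ij})$. Give the $N$ players the state with amplitudes
\[
c_{i_1\dots i_N}=\Big[\binom N2^{-1}n^{2-N}\sum_{s<s'}w_{i_si_{s'}}\Big]^{1/2}.
\]
Its weights describe a random pair of players who receive $w$, while the others receive independent uniform outcomes. A player belongs to the pair with probability $2/N$. Otherwise her operator has no effect on the distribution of outcomes. So when all opponents play $y$, her payoff is $\frac2Nx^T\omega y$ plus a term independent of $x$. Against the population $y=(1-\epsilon)p+\epsilon q$, with $q\ne p$, the advantage of $p$ over $q$ is
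\[
-\frac{2\epsilon}N(q-p)^T\omega(q-p)>0\qquad(0<\epsilon\le1).
\]
Thus $p$ is an ESS in the multi-player sense of \cite{broom}.

The map from $a$ to $\tilde A$ is linear and onto. For $k,g\ne0$, each of the equations $\lambda_k=0$, $\alpha_{k0}=0$, $\gamma_g=0$ and $R_g=R_0$ defines a proper subspace of matrices $\tilde A$. This proves the next statement.

\result{2}{Fix $n\ge2$ and $N\ge2$, and let the operators be either the shifts or the transpositions. Outside a finite union of proper linear subspaces of the space of symmetric $N$-player games with $n$ strategies, every symmetric NE, whatever its support, remains intact and is an ESS for some pure initial state.}

To compare with \cite{source}, let $n=N=2$ and put $u=a_{11}-a_{01}$ and $v=a_{00}-a_{10}$. When $uv>0$ the mixed NE is $p=(u,v)/(u+v)$. Here $\alpha_{10}=(v-u)/4$, $\alpha_{11}=(u+v)/4$ and $\hat p_1=(u-v)/(u+v)$. Equation (\ref{nash}) and the matrix $Q$ reduce to
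\begin{equation}
(u-v)(w_{11}-w_{01})=0,\qquad Q_{11}=\tfrac14(u+v)(w_{00}+w_{11}-2w_{01}).
\label{two}
\end{equation}
The solution $u=v$, with $w_{00}+w_{11}<2w_{01}$, is the result of \cite{source}. The other solution, $w_{11}=w_{01}$, is missing there. The state of \cite{nawaz} lies on it, but has $w_{00}>w_{01}$. If instead $w_{00}<w_{01}=w_{11}$, the mixed NE of \emph{every} such game remains intact and has its stability reversed.

For example, the game $A=\operatorname{diag}(2,1)$ has the unstable NE $(\frac13,\frac23)$. The state $(\ket{01}+\ket{10}+\ket{11})/\sqrt3$ gives $\omega=\frac13\left(\begin{smallmatrix}1&3\\3&2\end{smallmatrix}\right)$, for which $(\frac13,\frac23)$ is an ESS.

\section{Evolutionary stability against unitary mutants}

We return to two players and let a strategy be any probability distribution over the unitary group $U(n)$. It affects the payoffs only through the operators
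\[
M_i=\mathbb E\,[U^\dagger\ket i\bra iU],\qquad M_i\ge0,\qquad\sum_iM_i=I,\qquad\Tr M_i=1,
\]
and we denote it by $M$. The resident still applies the shifts with probabilities $p$, which gives $M^p_i=\sum_gp_g\ket{i-g}\bra{i-g}$. The initial state $\rho$ may be pure or mixed, and we require it to be invariant under exchange of the players. The payoff is
\begin{equation}
P(M,M')=\sum_{i,j}a_{ij}B(M_i,M'_j),\qquad B(X,Y)=\Tr[\rho\,(X\otimes Y)],
\end{equation}
where $B$ is a real symmetric bilinear form on Hermitian matrices. On mixtures of shifts this is the game (\ref{omega}) with $w_{ij}=\bra{ij}\rho\ket{ij}$.

Some mutants cannot be told apart from the resident by any payoff. Following \cite{abbott}, call $M$ a \emph{duplicate} of $M^p$ if $P(M,M')=P(M^p,M')$ and $P(M',M)=P(M',M^p)$ for all $M'$. We call $p$ \emph{unitarily stable} if it is an ESS among mixtures of shifts, and $M^p$ satisfies (\ref{ess}) against every mutant that is not a duplicate.

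Let $p$ be fully mixed, let $z\in H$, and let $X$ be a traceless Hermitian matrix. We first show that
\begin{equation}
M_i=M^p_i+t\,z_iX
\label{mutant}
\end{equation}
is a strategy for all small real $t$. Write $X=\sum_m\xi_m\ket{f_m}\bra{f_m}$ in an orthonormal basis. For small $|s|$ the matrix $(1/n+sz_i\xi_m)_{i,m}$ is doubly stochastic. By Birkhoff's theorem \cite{horn} it is a convex combination of permutation matrices. The same combination of the unitary operators $\ket{f_m}\mapsto\ket{\pi(m)}$, where $\pi$ runs over these permutations, is a strategy with operators $I/n+sz_iX$. Now $p$ contains the uniform mixture of shifts, whose operators are $I/n$, with weight $n\min_ip_i>0$. Replacing that part of $p$ by the new strategy gives (\ref{mutant}).

Assume that $p$ is unitarily stable. The difference $P(M,M^p)-P(M^p,M^p)$ is linear in $t$ and never positive, so it vanishes. The second comparison in (\ref{ess}) then requires
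\begin{equation}
P(M,M)-P(M^p,M)=t^2\,(z^TAz)\,B(X,X)\le0,
\label{product}
\end{equation}
with equality only for duplicates. By condition (a), $z^TAz$ is not identically zero on $H$. Hence $B(X,X)$ cannot take both signs on traceless matrices.

This is a strong restriction on a pure state $\ket\psi$. Exchange invariance means $c^T=\pm c$. By the normal forms of complex symmetric and antisymmetric matrices under unitary congruence \cite[Sec.~4.4]{horn}, there is an orthonormal basis in which
\[
\ket\psi=\sum_ms_m\ket{f_mf_m}\qquad\text{or}\qquad
\ket\psi=\sum_ms_m\big(\ket{f_{2m-1}f_{2m}}-\ket{f_{2m}f_{2m-1}}\big),
\]
with $s_1\ge s_2\ge\dots\ge0$. Let $X_1,X_2,X_3$ act as the Pauli matrices on the span of $\ket{f_1},\ket{f_2}$, and as zero on its orthogonal complement.

In the first case, $B(X_1,X_1)=2s_1s_2$ and $B(X_2,X_2)=-2s_1s_2$. So $s_2=0$, and the state is a product. In the second case, $B(X_3,X_3)=-2s_1^2<0$. Let $\Pi$ be the projector onto the same span. The matrix $X=(n-2)\Pi-2(I-\Pi)$ is traceless, and
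\[
B(X,X)=2s_1^2(n-2)^2+4(1-2s_1^2),
\]
which is positive if $n\ge3$. So $n=2$, and the state is the singlet $(\ket{01}-\ket{10})/\sqrt2$.

Suppose further that $p$ is a classical NE but not a classical ESS. Product states were ruled out in Section 2, which leaves the singlet. Condition (a) and the classical instability give $u+v>0$. Since $w_{11}\ne w_{01}$, Eq.~(\ref{two}) gives $u=v$.

Conversely, let $u=v>0$ and let the players share the singlet. Write $M_0=\frac12(I+\mathbf m\cdot\boldsymbol\sigma)$, where $\boldsymbol\sigma$ is the vector of Pauli matrices. Then
\[
P(M,M')=\tfrac14\sum_{i,j}a_{ij}-\tfrac14(u+v)\,\mathbf m\cdot\mathbf m'.
\]
A mixture $x$ of shifts has $\mathbf m=(0,0,x_0-x_1)$, so the resident $(\frac12,\frac12)$ has $\mathbf m=0$. Mutants with $\mathbf m=0$ are duplicates, and all others fail to invade by the second part of (\ref{ess}).

\result{3}{Let $p$ be a fully mixed NE of $A$ that is not an ESS. A pure exchange-invariant state makes $p$ unitarily stable if and only if $n=2$, $a_{11}-a_{01}=a_{00}-a_{10}>0$, and the state is the singlet. In that case $p=(\frac12,\frac12)$.}

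The equilibrium $(\frac12,\frac12)$ of \cite{source} is therefore special after all. It is one of many that a pure state can stabilize against shifts, but the only one that such a state can stabilize against all unitary operators.

Mixed states can do more. Let $p$ be the only fully mixed NE of $A$. The bilinear form $z^TAy$ on $H$ is then nondegenerate, since a nonzero $y\in H$ with $z^TAy=0$ for all $z\in H$ would give further equilibria $p+ty$.

Assume that some $\rho$ makes $p$ unitarily stable. There is a traceless $X$ with $B(X,X)\ne0$. Otherwise $B$ would vanish on all pairs of traceless matrices, by polarization. As the matrices $M^q_i-M^p_i$ are traceless, $(q-p)^T\omega(q-p)$ would then vanish for all $q$, contrary to (\ref{test}).

Now suppose that $z^TAz=0$ for some nonzero $z\in H$. By (\ref{product}), the mutant (\ref{mutant}) with small $t\ne0$ is a duplicate. Testing it against $M'_j=M^p_j+t'y_jX$, with $y\in H$ and small $t'\ne0$, gives
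\[
0=P(M,M')-P(M^p,M')=tt'\,(z^TAy)\,B(X,X).
\]
This holds for every $y\in H$, contrary to nondegeneracy. The quadratic form $z^TAz$ thus has no nontrivial zero on $H$, and so it is definite.

Definiteness is also sufficient. Put $x_i=\bra0M_i\ket0$ and $y_j=\bra0M'_j\ket0$. These are probability vectors, and $x=q$ when $M=M^q$. If the form is negative definite, the state $\ket{00}$ gives $P(M,M')=x^TAy$. If it is positive definite, we apply to $\ket{00}$ the state inversion of \cite{rungta}. Since $\Tr M_i=\Tr M'_j=1$, this gives
\begin{equation}
\rho=\frac{I-\ket{00}\bra{00}}{n^2-1},\qquad
P(M,M')=\frac{\sum_{i,j}a_{ij}-x^TAy}{n^2-1}.
\label{inverse}
\end{equation}
In either case the payoff is a matrix game in $x$ and $y$ that satisfies (\ref{test}). Mutants with $x=p$ are duplicates, and (\ref{ess}) holds against all the others.

\result{4}{Let $p$ be the only fully mixed NE of $A$. Some exchange-invariant state, pure or mixed, makes $p$ unitarily stable if and only if $z^TAz$ is positive definite or negative definite on $H$. In the positive definite case, where $p$ is classically unstable in every direction, the separable state (\ref{inverse}) does so.}

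The positive definite case includes every coordination game $A=\operatorname{diag}(a_0,\dots,a_{n-1})$ with all $a_i>0$. Its hypotheses persist under small changes of the payoffs, and the state (\ref{inverse}) does not depend on the game. The stability is therefore not confined to a special class of payoffs, as it is in the example of \cite{abbott}, where the scheme and the resident are different.

\section{Summary}

Earlier work changed the evolutionary stability of mixed equilibria in particular games with two or three strategies. For two players with $n$ shift operators, we have shown that a fully mixed NE can be kept intact and made an ESS exactly when the $n-1$ numbers $\lambda_k$ are nonzero and every vertex of a certain graph has a path to $0$. In almost every symmetric game, with any number of players, every symmetric NE can be stabilized. A pure state that stabilizes an unstable fully mixed NE of a two-player game must be entangled. Its entanglement can be arbitrarily weak, but some games need Schmidt rank at least $\sqrt n$.

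Arbitrary unitary mutants reduce these possibilities sharply. Among pure states only the two-qubit singlet can still stabilize an unstable fully mixed NE. With mixed states, a unique fully mixed NE can be made stable exactly when the classical payoff form is definite.

For equilibria that are not fully mixed, for transpositions, and for more than two players, our conditions are only sufficient. We have not determined whether the bound on the Schmidt rank is sharp.

\end{document}
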